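\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Constant-Rate Conditional Disclosure of\\ Quasi-Polynomially Long Secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conditional disclosure of secrets (CDS), in which $k$ parties with common randomness reveal a secret to a referee if and only if their inputs satisfy a predicate. A constant number of bits per party and per secret bit is known to suffice for every predicate, but only for secrets whose length is exponential in the size $K$ of the truth table. We first show that a CDS protocol can be built from any non-private coded caching scheme that has one virtual user for each input and a suitable symmetry. From this reduction we obtain, for every predicate and every $k$, a perfectly correct and perfectly private protocol of rate $4+\epsilon$ for secrets of length $K^{O(\log\log K)}$. For two parties the rate is $2+\epsilon$. We then show that length $K^{O(1)}$ suffices at rate $(\log K)^{\delta}$, for any fixed $\delta>0$. Among protocols with linear decoding, the exponents of these two lengths are optimal within a factor $O(\log\log K)$ and within a constant factor, respectively. Finally, we obtain a corresponding reduction of the secret length in secret sharing for uniform access structures.
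\end{abstract}

\section{Introduction}

Conditional disclosure of secrets (CDS) was introduced by Gertner, Ishai, Kushilevitz and Malkin~\cite{GIKM00}. There are $k$ parties who share a secret and a random string. Each party also has an input that the others do not see, and sends one message to a referee. The referee knows all the inputs but not the random string. She must recover the secret when the inputs satisfy a public predicate, and must learn nothing about it otherwise. CDS is a basic component of symmetric private information retrieval~\cite{GIKM00}, attribute-based encryption~\cite{GKW15} and secret sharing for general access structures~\cite{LV18,ABFNP19}. Let $K$ be the number of input tuples, that is, the size of the truth table. For a one-bit secret and an arbitrary predicate, Liu, Vaikuntanathan and Wee~\cite{LVW17,LVW18} gave protocols with messages of $2^{\tilde O(\sqrt{\log K})}$ bits.

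For a long secret the natural cost is the \emph{rate}, also called the information ratio, which is the number of bits that a party sends per secret bit. Applebaum, Arkis, Raykov and Vasudevan~\cite{AARV17} showed that every two-party predicate admits rate $O(\log K)$. Applebaum and Arkis~\cite{AA18} then reached rate $4$ for every predicate and any number of parties. Their protocol underlies the secret sharing schemes for uniform access structures in~\cite{AA18,ABFNP19}, whose information ratio does not grow with the number of participants. Optimal rates of particular predicates were studied in~\cite{LiSun22}.

The general protocols of~\cite{AARV17,AA18} need a secret whose length is exponential in $K$, and thus doubly exponential in the bit length of the inputs. For this reason Applebaum and Arkis regard their theorem mainly as a barrier to lower bounds. They obtain shorter secrets for special predicates, such as those of low degree. This leaves a basic question: \emph{does constant rate for arbitrary predicates require exponentially long secrets?} We know of no later work that answers it.

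In this paper we show that it does not. Our protocols are built from coded caching~\cite{MN14}. Gurjarpadhye, Ravi, Kamath, Dey and Karamchandani~\cite{GRKDK21}, building on~\cite{WC21,Kamath19}, make a caching scheme demand-private by running a non-private scheme as a black box for a larger population of \emph{virtual users}. Each real user plays one virtual user, only a structured set of demand vectors is ever served, and one-time pads supply the privacy. We make a similar black-box use of a non-private scheme for CDS. Every input tuple becomes a virtual user, the library has two files, and the demand vector is the truth table. The parties jointly play the virtual user named by their inputs. The secret length is then governed by the \emph{subpacketization} of the caching scheme, which can be far from exponential.

One difficulty has no counterpart in~\cite{GRKDK21}: no party knows which virtual user is being played. We therefore need a caching scheme in which every user is obtained from a fixed one by $k$ successive relabelings of the packets, each chosen by one party.

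\subsection{Contributions and organization of the paper}

\begin{enumerate}
\item We show that a caching scheme with this symmetry yields a CDS protocol for every predicate (Theorem~\ref{thm:reduction} in Section~\ref{sec:reduction}).

\item Scheme A achieves rate $4+\epsilon$ with secret length $K^{O(\log\log K)}$, for every fixed $\epsilon>0$ and any number of parties (Theorem~\ref{thm:A} in Section~\ref{sec:A}). For inputs of $n$ bits in total, the length drops from doubly exponential in $n$ to $2^{O(n\log n)}$.

\item Scheme B trades rate for length. It reaches length $K^{O(1/\delta)}$ at rate $(\log K)^{\delta}$ (Theorem~\ref{thm:B} in Section~\ref{sec:B}).

\item For two parties, Scheme C lowers the rate to $2+\epsilon$. Its secret length depends only on the smaller input set (Theorem~\ref{thm:C} in Section~\ref{sec:C}).

\item We compare these lengths with the lower bound for linear decoding (Theorem~\ref{thm:lower} in Section~\ref{sec:tight}), and we apply Scheme A to secret sharing (Theorem~\ref{thm:ss} in Section~\ref{sec:ss}).
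\end{enumerate}

Several ingredients are taken from earlier work. Our caching schemes are placement delivery arrays~\cite{YCTC17}, whose relation to Ruzsa--Szemer\'edi graphs was observed in~\cite{SZG18,STD17}. The packet geometry is a modular version of the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS02}, as sharpened by Goel, Kapralov and Khanna~\cite{GKK12}. It is also close to the bounded matching vector families of~\cite{DGY11}. Masking the successive steps of a computation with independent keys is a standard technique, see~\cite{FKN94}. What is new here is the reduction from CDS to caching, the symmetry that lets many parties carry it out, and the resulting bounds.

Section~\ref{sec:model} contains the definitions. The results are stated and illustrated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\subsection{Notations}

We write $[n]=\{1,\ldots,n\}$, and $[a:b]$ for the set of integers from $a$ to $b$. The symbols $\log$ and $\ln$ denote the binary and natural logarithms. Addition of binary vectors is written $\oplus$, and \emph{linear} means linear over the binary field. If $\pi$ is a permutation of a finite set $\cG$ and $Y\in\{0,1\}^{\cG}$, then $\pi(Y)$ is the vector whose entry at $\pi(z)$ is $Y_z$. This action is linear and respects composition. All constants in $O(\cdot)$ are absolute, unless a parameter is said to be fixed.

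\section{Problem formulation and definitions}
\label{sec:model}

There are $k\geq2$ parties, and party $t$ has an input $x_t$ from a finite set $\cX_t$. Let
\[
\cX=\cX_1\times\cdots\times\cX_k,\qquad K=|\cX|\geq4,
\]
and let $P:\cX\to\{0,1\}$ be a public predicate. The parties know a secret $W\in\{0,1\}^L$ and a random variable $S$ whose distribution depends neither on $W$ nor on the inputs. The referee knows $x=(x_1,\ldots,x_k)$.

\textbf{CDS protocol:} An \emph{$(L,R)$-protocol} for $P$ consists of encoding functions and a decoding function. Party $t$ sends a binary string $M_t=E_t(x_t,W,S)$ of a fixed length, which is at most $RL$. The following two conditions must hold for every $x\in\cX$.

\emph{Decodability:} If $P(x)=1$, then the decoder outputs $D(x,M_1,\ldots,M_k)=W$ for all values of $W$ and $S$.

\emph{Privacy:} If $P(x)=0$, then $(M_1,\ldots,M_k)$ has the same distribution for all values of $W$.

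We call $L$ the secret length and $R$ the rate. The protocol has \emph{linear decoding} if $D(x,\cdot)$ is linear whenever $P(x)=1$.

\begin{remark}[Longer secrets]
A secret of any length $L'\geq L/\epsilon$ can be padded and cut into $\lceil L'/L\rceil$ blocks, which are disclosed with independent randomness. An $(L,R)$-protocol therefore gives an $(L',(1+\epsilon)R)$-protocol. Thus it is enough to exhibit one small value of $L$.
\end{remark}

\textbf{Non-private caching scheme:} We only need schemes of the following simple form.

\begin{definition}
\label{def:caching}
An \emph{$(F,L)$-caching scheme} for a set $\cV$ of users consists of a set $\cG$ of $F$ packet indices and, for each $x\in\cV$, a subset $\cU_x\subseteq\cG$ of size $L$ and a permutation $\sigma_x$ of $\cG$, such that
\begin{equation}
\sigma_x(\cU_x)\cap\sigma_{x'}(\cU_x)=\emptyset\qquad\text{for all distinct }x,x'\in\cV.
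\label{eq:caching}
\end{equation}
\end{definition}

To see this as coded caching, regard each file as a vector in $\{0,1\}^{\cG}$. From every file, user $x$ stores the packets with indices outside $\cU_x$. The server applies $\sigma_x$ to the file requested by user $x$ and broadcasts the sum over all users. For $z\in\cU_x$, the entry of this sum at $\sigma_x(z)$ contains packet $z$ of the file that user $x$ wants. By~\eqref{eq:caching}, every other term in that entry is a packet with index outside $\cU_x$, which the user can cancel.

\section{Results}
\label{sec:results}

We begin with the reduction from CDS to caching. We then describe Schemes A, B and C, compare them with earlier protocols, and discuss how far the secret length is from optimal. The last subsection concerns secret sharing.

\subsection{CDS from virtual users}
\label{sec:reduction}

We take $\cX$ itself as the set of users. The symmetry we require is the following.

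\begin{definition}[Factorized scheme]
\label{def:factorized}
A caching scheme for $\cX=\cX_1\times\cdots\times\cX_k$ is \emph{factorized} if there are a set $\cU\subseteq\cG$, a permutation $\sigma$ of $\cG$, and permutations $g_{t,a}$ of $\cG$ for $t\in[k]$ and $a\in\cX_t$, such that for every $x\in\cX$,
\begin{equation}
\cU_x=g_x(\cU),\qquad \sigma_x=g_x\,\sigma\, g_x^{-1},\qquad\text{where } g_x=g_{k,x_k}\cdots g_{1,x_1}.
\label{eq:factorized}
\end{equation}
\end{definition}

\begin{theorem}
\label{thm:reduction}
If there is a factorized $(F,L)$-caching scheme for $\cX$, then every predicate on $\cX$ has an $(L,2F/L)$-protocol with linear decoding.
\end{theorem}

The proof is in Subsection~\ref{pf:reduction}. In outline, file $0$ of the library is all zero, and file $1$ carries the secret on $\cU_x$ and is zero elsewhere. Each virtual user $x'$ requests file $P(x')$. The cache of user $x$ is then all zero, so the broadcast entries that this user reads are exactly $P(x)W$. Since the scheme is factorized, these entries are obtained from $W$ by a chain of linear maps, each known to one party. One-time pads hide all the intermediate values of the chain.

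\begin{example}
\label{ex:cube}
Identify each $\cX_t$ with a cyclic group, and let $\cG=\{0,1\}^{\cX}$. Let $\cU_x=\{z:z_x=0\}$, and let $\sigma_x$ flip coordinate $x$ of $z$. Then $\sigma_x$ maps $\cU_x$ onto its complement, while every other $\sigma_{x'}$ maps $\cU_x$ onto itself. So~\eqref{eq:caching} holds. The scheme is factorized: take $\cU=\cU_0$ and $\sigma=\sigma_0$, and let $g_{t,a}$ relabel the coordinates of $z$ by shifting the $t$-th component of their index by $a$. Theorem~\ref{thm:reduction} gives rate $4$ with $L=2^{K-1}$. This recovers the rate of~\cite{AA18}, again with an exponentially long secret.
\end{example}

\subsection{Scheme A}
\label{sec:A}

Example~\ref{ex:cube} spends one dimension of the packet space on each user. As in~\cite{FLNRRS02}, it is enough to give the users nearly orthogonal directions, and $K$ such directions fit in $O(\log K)$ dimensions. To make the scheme factorized, we generate all the directions from one vector by symmetries of the packet space.

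\begin{lemma}
\label{lem:geometry}
Let $\cX$ be a product of $k\geq1$ finite sets, and let $K=|\cX|$. Let $\Gamma$ be a group of $m\times m$ signed permutation matrices, and let $u\in\bZ^m$ have an entry equal to $1$. For $g\in\Gamma$ define
\begin{equation}
\Delta(g)=\ip{u}{u}-\ip{u}{gu}=\tfrac12\|u-gu\|^2 .
\label{eq:delta}
\end{equation}
Let $Q$ and $w$ be integers with $1\leq w\leq Q/2$, and suppose that a uniformly random $g\in\Gamma$ satisfies
\begin{equation}
\Pr\bigl(\Delta(g)\notin[w:Q-w]\bigr)\leq K^{-2}.
\label{eq:tail}
\end{equation}
Then there is a factorized $(Q^m,\,wQ^{m-1})$-caching scheme for $\cX$.
\end{lemma}

Lemma~\ref{lem:geometry} is proved in Subsection~\ref{pf:geometry}. The next example shows its geometry for two users.

\begin{example}
Let $\cG=\bZ_4^2$, and let $\sigma_1$ and $\sigma_2$ be the translations by $(1,1)$ and $(1,-1)$. Put
\[
\cU_1=\{z:z_1+z_2\in\{0,1\}\},\qquad \cU_2=\{z:z_1-z_2\in\{0,1\}\}.
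\]
The first translation adds $2$ to $z_1+z_2$ and preserves $z_1-z_2$, and the second does the opposite. Hence~\eqref{eq:caching} holds. Changing the sign of $z_2$ turns user $1$ into user $2$. With many users, the translations of the other users change the relevant linear form slightly, and we shrink the sets $\cU_x$ to leave a margin.
\end{example}

\underline{Scheme A:} We apply Lemma~\ref{lem:geometry} to the all-one vector and the group of sign changes, and use the resulting caching scheme in Theorem~\ref{thm:reduction}.

\begin{theorem}
\label{thm:A}
Let $0<\epsilon\leq1$ and $m=\lceil200\,\epsilon^{-2}\ln K\rceil$. There is a length $L$, depending only on $K$ and $\epsilon$, with
\[
K\leq L\leq(2m)^m=K^{O(\epsilon^{-2}\log(\epsilon^{-1}\log K))},
\]
such that every predicate on $\cX$ has an $(L,4+\epsilon)$-protocol with linear decoding.
\end{theorem}

The proof is in Subsection~\ref{pf:A}. Neither the rate nor the length depends on how the input is divided among the parties.

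\subsection{Scheme B}
\label{sec:B}

In Scheme A, a coordinate of the packet index takes $2m$ values, but a coordinate of a direction carries only one bit. Scheme B starts from a vector with many different entries and permutes its coordinates. Fewer dimensions are then needed. In exchange, the directions are closer together and the rate is larger.

\begin{theorem}
\label{thm:B}
Let $5\leq R\leq\log K$. Every predicate on $\cX$ has an $(L,R)$-protocol with linear decoding and
\[
L\leq K^{O(\log\log K/\log R)} .
\]
In particular, if $R=(\log K)^{\delta}$, then $L\leq K^{O(1/\delta)}$.
\end{theorem}

The proof is in Subsection~\ref{pf:B}.

\subsection{Scheme C}
\label{sec:C}

With two parties, the first party can play a virtual user alone, while the second party chooses the demand vector and plays the server. No symmetry is needed, and the virtual users are indexed by $\cX_1$ only. The protocol has a form similar to the CDS protocols that~\cite{LVW17} derives from private information retrieval.

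\begin{theorem}
\label{thm:C}
Let $k=2$. If there is an $(F,L)$-caching scheme for $\cX_1$, then every predicate on $\cX_1\times\cX_2$ has an $(L,F/L)$-protocol with linear decoding. In particular, if $N=|\cX_1|\geq4$ and $0<\epsilon\leq1$, then rate $2+\epsilon$ is achievable with
\[
L\leq N^{O(\epsilon^{-2}\log(\epsilon^{-1}\log N))},
\]
whatever the size of $\cX_2$.
\end{theorem}

The proof is in Subsection~\ref{pf:C}. The theorem covers the index predicate, in which the second party holds an arbitrary $N$-bit database and the first party holds a position in it.

\subsection{Comparison with earlier protocols}

Table~\ref{tab:compare} lists protocols that apply to all predicates. Scheme A pays an arbitrarily small amount of rate, relative to~\cite{AA18}, for an exponential saving in secret length. For two parties, Scheme C improves on both entries of that row.

\begin{table}[h]
\centering
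\caption{Protocols for arbitrary predicates, with $\epsilon$ and $\delta$ fixed.}
\label{tab:compare}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Protocol & Parties & Rate & Secret length\\
\hline
Liu et al.~\cite{LVW18} & any & $2^{\tilde O(\sqrt{\log K})}$ & $1$\\
Applebaum et al.~\cite{AARV17} & $2$ & $O(\log K)$ & exponential in $K$\\
Applebaum and Arkis~\cite{AA18} & any & $4$ & exponential in $K$\\
\hline
Scheme A & any & $4+\epsilon$ & $K^{O(\log\log K)}$\\
Scheme B & any & $(\log K)^{\delta}$ & $K^{O(1)}$\\
Scheme C & $2$ & $2+\epsilon$ & $N^{O(\log\log N)}$, where $N=|\cX_1|$\\
\hline
\end{tabular}
\end{table}

\subsection{Tightness of the secret length}
\label{sec:tight}

All our protocols have linear decoding. In this class, a small rate forces a secret of length polynomial in $K$. Bounds of the following kind are known~\cite{BFMP17,BP18}, and we do not claim this one as new. For completeness, Subsection~\ref{pf:lower} gives a short proof based on the sampling argument of~\cite{GKW15}.

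\begin{theorem}
\label{thm:lower}
Let $|\cX_t|=N\geq2$ for all $t$, so that $K=N^k$. For at least half of the predicates on $\cX$, every $(L,R)$-protocol with linear decoding satisfies
\begin{equation}
kRL\geq\sqrt{(K-1)/N}-\log K-2 .
\label{eq:lower}
\end{equation}
\end{theorem}

Here $N\leq\sqrt K$ and $k\leq\log K$, so~\eqref{eq:lower} gives $L\geq K^{1/4-o(1)}$ whenever $R\leq\log K$. Let $L^*(R)$ be the largest, over predicates on such a set $\cX$, of the least secret length at which rate $R$ is achievable with linear decoding. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:lower} show that, as $K\to\infty$,
\begin{align*}
\Omega(\log K)\leq\log L^*(R)&\leq O(\log K\log\log K) &&\text{for fixed }R>4,\\
\log L^*(R)&=\Theta(\log K) &&\text{for }R=(\log K)^{\delta}\text{ with fixed }0<\delta\leq1 .
\end{align*}

\begin{remark}
Two questions remain. We do not know whether the factor $\log\log K$ can be removed at constant rate. By Theorem~\ref{thm:C}, an $(F,L)$-caching scheme for $N$ users with $F=N^{O(1)}$ and $L=\Omega(F)$ would remove it for two parties. Also, Theorem~\ref{thm:lower} says nothing about non-linear decoding, which may allow still shorter secrets.
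\end{remark}

\subsection{Secret sharing for uniform access structures}
\label{sec:ss}

Let $2\leq d<N$, and let $\cL$ be any family of $d$-element subsets of a set $[N]$ of participants. In the \emph{$d$-uniform access structure} given by $\cL$, a set is authorized if it belongs to $\cL$ or has more than $d$ elements. A secret sharing scheme for it is a randomized map from a secret to $N$ shares. The shares of an authorized set must determine the secret, and the shares of any other set must have the same distribution for all secrets.

Shares of $O(d^2)$ bits per secret bit were obtained in~\cite{ABFNP19} from the protocol of~\cite{AA18}, and hence for exponentially long secrets. With Scheme A in its place, we get the following.

\begin{theorem}
\label{thm:ss}
Every $d$-uniform access structure on $N$ participants has
\begin{enumerate}
\item a scheme for secrets of some length $L\leq N^{O(d^2\log(d\log N))}$, with shares of at most $(20d^2+5)L$ bits;
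\item a scheme for secrets of some length $L\leq2^{O(N\log N)}$, with shares of at most $(5N+2)L$ bits.
\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{pf:ss}. For fixed $d$, the shares are thus within a constant factor of the secret already at length $N^{O(\log\log N)}$.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:reduction}}
\label{pf:reduction}

Let $\cU$, $\sigma$ and $g_{t,a}$ be as in Definition~\ref{def:factorized}. We index the $L$ bits of the secret by $\cU$. Let $\iota:\{0,1\}^{\cU}\to\{0,1\}^{\cG}$ extend a vector by zeros, and for $Y\in\{0,1\}^{\cG}$ let
\[
\rho(Y)=\bigl(Y_{\sigma(z)}\bigr)_{z\in\cU},\qquad
A(Y)=\bigoplus_{x':\,P(x')=1}\sigma_{x'}(Y).
\]
The three maps $\iota$, $\rho$ and $A$ are linear and do not depend on the actual inputs. We first show that
\begin{equation}
\rho\,g_x^{-1}A\,g_x\,\iota(W)=P(x)\,W\qquad\text{for all }x\in\cX.
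\label{eq:identity}
\end{equation}
Let $V=g_x(\iota(W))$. This vector vanishes outside $\cU_x$, and $V_{g_x(z)}=W_z$ for $z\in\cU$. Fix $z\in\cU$, and put
\[
y=g_x(\sigma(z))=\sigma_x(g_x(z))\in\sigma_x(\cU_x),
\]
where we used~\eqref{eq:factorized}. Entry $z$ of the left side of~\eqref{eq:identity} equals
\[
A(V)_y=\bigoplus_{x':\,P(x')=1}V_{\sigma_{x'}^{-1}(y)} .
\]
If $x'\neq x$, then $\sigma_{x'}^{-1}(y)\notin\cU_x$ by~\eqref{eq:caching}, so the corresponding term is zero. The term $x'=x$ is present exactly when $P(x)=1$, and it equals $V_{g_x(z)}=W_z$. This proves~\eqref{eq:identity}.

Write $\gamma_t=g_{t,x_t}$, and define linear maps $\Phi_1,\ldots,\Phi_{2k-1}$ by
\begin{align*}
&\Phi_1=\gamma_1\,\iota,\qquad \Phi_k=\gamma_k^{-1}A\,\gamma_k,\qquad \Phi_{2k-1}=\rho\,\gamma_1^{-1},\\
&\Phi_t=\gamma_t\quad\text{and}\quad\Phi_{2k-t}=\gamma_t^{-1}\qquad\text{for }1<t<k .
\end{align*}
Party $t$ knows $\Phi_t$ and $\Phi_{2k-t}$. Since $g_x=\gamma_k\cdots\gamma_1$, identity~\eqref{eq:identity} says that $\Phi_{2k-1}\cdots\Phi_1(W)=P(x)W$.

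\underline{Encoding:} The common randomness consists of independent uniform keys $S_1,\ldots,S_{2k-2}\in\{0,1\}^{\cG}$. Set $S_0=W$ and $S_{2k-1}=0$, and let
\[
Y_j=\Phi_j(S_{j-1})\oplus S_j,\qquad j\in[2k-1].
\]
Each party $t<k$ sends $Y_t$ and $Y_{2k-t}$, and party $k$ sends $Y_k$. Every $Y_j$ has at most $F$ bits, so the rate is at most $2F/L$.

\underline{Decoding:} The referee knows $x$, and hence all the maps $\Phi_j$. She sets $T_0=0$ and computes $T_j=\Phi_j(T_{j-1})\oplus Y_j$ for $j\in[2k-1]$. By linearity, $T_j\oplus S_j=\Phi_j(T_{j-1}\oplus S_{j-1})$. Since $T_0\oplus S_0=W$, induction gives
\begin{equation}
T_j=\Phi_j\cdots\Phi_1(W)\oplus S_j,\qquad j\in[2k-1].
\label{eq:chain}
\end{equation}
In particular $T_{2k-1}=P(x)W$. This is a linear function of the messages, and it equals $W$ when $P(x)=1$.

\underline{Proof of privacy:} Suppose that $P(x)=0$, and fix any $W$. By~\eqref{eq:chain}, the vectors $T_1,\ldots,T_{2k-2}$ are fixed translates of the keys, so they are independent and uniform. Moreover, $T_{2k-1}=0$. The distribution of $(T_1,\ldots,T_{2k-1})$ therefore does not depend on $W$. The same is true of the messages, because $Y_j=T_j\oplus\Phi_j(T_{j-1})$. This proves Theorem~\ref{thm:reduction}.

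\subsection{Proof of Lemma~\ref{lem:geometry}}
\label{pf:geometry}

Let $\cG=\bZ_Q^m$. Every $g\in\Gamma$ permutes $\cG$ and preserves inner products modulo $Q$. Define
\[
\sigma(z)=z+u,\qquad \cU=\bigl\{z\in\cG:\ \ip{z}{u}\bmod Q\in[0:w-1]\bigr\}.
\]
Since $u$ has an entry equal to $1$, the form $\ip{z}{u}$ takes each residue modulo $Q$ exactly $Q^{m-1}$ times. Thus $|\cU|=wQ^{m-1}$.

Choose all the $g_{t,a}$ independently and uniformly from $\Gamma$. Let $x\neq x'$, and pick $t$ with $x_t\neq x'_t$. The factor $g_{t,x'_t}$ occurs exactly once in the product $g_x^{-1}g_{x'}$ and is independent of all the other factors. Hence the product is uniform on $\Gamma$. There are fewer than $K^2$ ordered pairs of distinct inputs. By~\eqref{eq:tail} and the union bound, we can fix the $g_{t,a}$ so that
\begin{equation}
\Delta(g_x^{-1}g_{x'})\in[w:Q-w]\qquad\text{for all }x\neq x'.
\label{eq:good}
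\end{equation}
This choice is public and is made once, as a part of the scheme.

Define $\cU_x$ and $\sigma_x$ by~\eqref{eq:factorized}, and let $u_x=g_xu$. Then
\[
\sigma_x(z)=z+u_x,\qquad \cU_x=\bigl\{z\in\cG:\ \ip{z}{u_x}\bmod Q\in[0:w-1]\bigr\}.
\]
Suppose that~\eqref{eq:caching} fails for some $x\neq x'$. Then $z+u_x=z'+u_{x'}$ in $\cG$ for some $z,z'\in\cU_x$. Taking the inner product with $u_x$ gives
\[
\ip{z'}{u_x}-\ip{z}{u_x}\equiv\ip{u_x}{u_x}-\ip{u_x}{u_{x'}}=\Delta(g_x^{-1}g_{x'})\pmod Q .
\]
The left side is congruent to an integer in $[-(w-1):w-1]$. No such integer is congruent modulo $Q$ to an element of $[w:Q-w]$, which contradicts~\eqref{eq:good}. This proves Lemma~\ref{lem:geometry}.

\subsection{Proof of Theorem~\ref{thm:A}}
\label{pf:A}

Let $\eta=\epsilon/5$. In Lemma~\ref{lem:geometry}, let $\Gamma$ be the group of diagonal matrices with diagonal entries $\pm1$, and take
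\[
u=(1,\ldots,1),\qquad Q=2m,\qquad w=m-\lfloor\eta m\rfloor .
\]
For uniform $g$ we have $\Delta(g)=m-\Sigma$, where $\Sigma$ is a sum of $m$ independent uniform signs. Since $\Sigma$ is an integer, $\Delta(g)\in[w:Q-w]$ if and only if $|\Sigma|\leq\eta m$. By Hoeffding's inequality and the bound $\eta^2m\geq8\ln K$,
\[
\Pr(|\Sigma|>\eta m)\leq2e^{-\eta^2m/2}\leq2K^{-4}\leq K^{-2}.
\]
So there is a factorized $(F,L)$-caching scheme for $\cX$ with $F=(2m)^m$ and $L=w(2m)^{m-1}$. It satisfies
\begin{equation}
\frac FL=\frac{2m}{w}\leq\frac{2}{1-\epsilon/5}\leq2+\frac\epsilon2 ,
\label{eq:ratio}
\end{equation}
where the last step uses $(2+\epsilon/2)(1-\epsilon/5)=2+\epsilon(1-\epsilon)/10\geq2$. By Theorem~\ref{thm:reduction}, every predicate has an $(L,4+\epsilon)$-protocol with linear decoding.

Finally, $w\geq2$ and $m\geq\log K$ give $L\geq2^m\geq K$, while
\[
\log L\leq m\log(2m)=O\bigl(\epsilon^{-2}\log K\cdot\log(\epsilon^{-1}\log K)\bigr).
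\]
This proves Theorem~\ref{thm:A}.

\subsection{Proof of Theorem~\ref{thm:B}}
\label{pf:B}

If $R<2^{14}$, the claim follows from Theorem~\ref{thm:A} with $\epsilon=1$. Otherwise let $q=\lfloor\sqrt R/2\rfloor$. Then
\[
q\geq64,\qquad 4q^2\leq R\leq\log K,\qquad \log q\geq\tfrac13\log R .
\]
Let $m$ be the smallest multiple of $4q$ that is at least $8\log K/\log q$. Since $4q\log q\leq\log K$, we have $m\leq9\log K/\log q$.

In Lemma~\ref{lem:geometry}, let $\Gamma$ be the group of all $m\times m$ permutation matrices. Let $u$ contain each of the values $1,\ldots,q$ exactly $m/q$ times, and take $w=m/4$ and $Q=q^2m/2$. By~\eqref{eq:delta}, every $g\in\Gamma$ satisfies
\[
\Delta(g)\leq(q-1)^2m/2\leq Q-w .
\]
Each position at which $u$ and $gu$ differ contributes at least $1/2$ to $\Delta(g)$. Hence $\Delta(g)<w$ is possible only if $u$ and $gu$ agree on some set of $m/2$ positions. Fix such a set, and reveal the entries of $gu$ on it one at a time. At each step the next entry is drawn uniformly from more than $m/2$ remaining entries of $u$, of which at most $m/q$ have the required value. So each step gives an agreement with conditional probability at most $2/q$. A union bound over the sets yields
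\[
\Pr(\Delta(g)<w)\leq2^m\left(\frac2q\right)^{m/2}=\left(\frac8q\right)^{m/2}
\overset{(a)}{\leq}q^{-m/4}\overset{(b)}{\leq}K^{-2},
\]
where $(a)$ uses $q\geq64$ and $(b)$ uses the choice of $m$.

Lemma~\ref{lem:geometry} and Theorem~\ref{thm:reduction} now give a protocol of rate $2Q/w=4q^2\leq R$. Since $Q=O(\log^2K)$, its secret length satisfies
\[
\log L\leq m\log Q=O\left(\frac{\log K\,\log\log K}{\log R}\right).
\]
This proves Theorem~\ref{thm:B}.

\subsection{Proof of Theorem~\ref{thm:C}}
\label{pf:C}

Let the inputs be $a\in\cX_1$ and $b\in\cX_2$. We index the bits of $W$ by $\cU_a$, using a fixed public ordering of that set. The common randomness consists of two independent uniform vectors $S,S'\in\{0,1\}^{\cG}$.

\underline{Encoding:} The second party sends
\[
X=S'\oplus\bigoplus_{a':\,P(a',b)=0}\sigma_{a'}(S).
\]
The first party sends the cache $Z$ of virtual user $a$ and the masked secret $Y$, where
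\[
Z=(S_z)_{z\notin\cU_a},\qquad Y=\bigl(W_z\oplus S'_{\sigma_a(z)}\bigr)_{z\in\cU_a}.
\]
Each party sends exactly $F$ bits.

\underline{Decoding:} For $z\in\cU_a$, let
\[
J_z=\bigoplus_{a'\neq a:\,P(a',b)=0}S_{\sigma_{a'}^{-1}(\sigma_a(z))} .
\]
By~\eqref{eq:caching}, all the indices in this sum lie outside $\cU_a$. So $J_z$ is a linear function of $Z$, and the referee can compute
\begin{equation}
Y_z\oplus X_{\sigma_a(z)}\oplus J_z=
\begin{cases}
W_z&\text{if }P(a,b)=1,\\
W_z\oplus S_z&\text{if }P(a,b)=0.
\end{cases}
\label{eq:two}
\end{equation}
This gives linear decoding when $P(a,b)=1$.

\underline{Proof of privacy:} Suppose that $P(a,b)=0$, and fix any $W$. The messages determine $S$ outside $\cU_a$ through $Z$, and on $\cU_a$ through~\eqref{eq:two}. They then determine $S'$ through $X$. Hence $(S,S')\mapsto(X,Z,Y)$ is an injective map between two sets of size $2^{2F}$, and so a bijection. The messages are therefore uniformly distributed, whatever the value of $W$.

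For the last claim of the theorem, we use the caching scheme of Subsection~\ref{pf:A} with $\cX_1$ in place of $\cX$ and $N$ in place of $K$. This is allowed because Lemma~\ref{lem:geometry} also holds for a single factor. By~\eqref{eq:ratio}, the rate is at most $2+\epsilon$. This proves Theorem~\ref{thm:C}.

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{pf:lower}

We may assume that the right side of~\eqref{eq:lower} is positive. Let $b\geq0$ be the largest integer such that $B=kb$ is smaller than it, and put $s=B+\lceil\log K\rceil+1$. Then $Ns^2<K-1$.

Suppose that $P$ has a protocol with linear decoding that violates~\eqref{eq:lower}. After padding, each message has exactly $b$ bits. Draw $s$ independent samples of $(W,S)$ with $W$ uniform. Let $v\in\{0,1\}^s$ list the first bit of $W$ in these samples. For $t\in[k]$ and $a\in\cX_t$, let $H_{t,a}$ be the $s\times b$ matrix whose rows are the corresponding messages $E_t(a,W,S)$. Let $C_x$ be the span of the $B$ columns of $H_{1,x_1},\ldots,H_{k,x_k}$.

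If $P(x)=1$, then $v\in C_x$ by linear decoding. If $P(x)=0$, then by privacy $v$ is uniform and independent of these $k$ matrices, so
\[
\Pr(v\in C_x)\leq2^{B-s}\leq\frac1{2K}.
\]
By the union bound, there is an outcome of the samples for which, for all $x$, we have $v\in C_x$ if and only if $P(x)=1$. Thus $P$ is determined by $v$ and the $kN$ matrices $H_{t,a}$. These take
\[
s(1+NB)\leq Ns^2<K-1
\]
bits in total. Hence fewer than $2^{K-1}$ of the $2^K$ predicates have such a protocol. This proves Theorem~\ref{thm:lower}.

\subsection{Proof of Theorem~\ref{thm:ss}}
\label{pf:ss}

The passage from CDS to secret sharing below follows the approach of~\cite{AA18,ABFNP19}. We include it in order to track the secret length. We use Shamir's scheme~\cite{Shamir79} in the following form. For any threshold $r\geq1$, an $\ell$-bit string can be shared among fewer than $2^{\ell}$ holders, with $\ell$-bit shares, so that any $r$ shares determine the string and any $r-1$ or fewer shares are uniform and independent of it.

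\underline{Colorings:} We need colorings $h_1,\ldots,h_T:[N]\to[k]$ and an integer $\tau\geq1$ such that every $d$-element set receives $d$ distinct colors under at least $\tau$ of them.

For part 1, take $k=d^2$, $\tau=\lceil2d\ln N\rceil$ and $T=4\tau$, and choose the colorings independently and uniformly. A given $d$-element set receives distinct colors from one coloring with probability at least $1-\binom d2/d^2\geq1/2$. By Hoeffding's inequality, this happens for fewer than $\tau$ colorings with probability at most $e^{-T/8}\leq N^{-d}$. There are fewer than $N^d$ such sets, so suitable colorings exist. We let $\cX_t=\{\perp\}\cup[N]$ for every $t\in[k]$, so that $K=(N+1)^{d^2}$.

For part 2, take $k=N$, $T=\tau=1$ and the identity coloring. We let $\cX_t=\{\perp,t\}$, so that $K=2^N$.

In both cases, define $P(x)=1$ if and only if the entries of $x$ other than $\perp$ form a set in $\cL$. Theorem~\ref{thm:A} with $\epsilon=1$ gives an $(L_0,5)$-protocol for $P$ with $K\leq L_0\leq K^{O(\log\log K)}$. We pad each of its messages to $5L_0$ bits. Note that $2^{L_0}>\max\{N,k,T\}$.

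\underline{Sharing:} The secret $W$ has $L=\tau L_0$ bits. First, $W$ is shared among all participants with threshold $d+1$. Next, $W$ is encoded by a Reed--Solomon code over the field of size $2^{L_0}$ into symbols $c_1,\ldots,c_T$, any $\tau$ of which determine it. For each $j\in[T]$, the dealer does the following with fresh randomness.
\begin{enumerate}
\item She draws a uniform $L_0$-bit string $a_j$ and shares it among the $k$ colors with threshold $d$. Participant $i$ receives the share of color $h_j(i)$.
\item She sets up one instance of the CDS protocol with secret $b_j=c_j\oplus a_j$. Let $M_t(a)$ denote the message of party $t$ on input $a$ in this instance. Participant $i$ receives $M_{h_j(i)}(i)$.
\item For every color $t$, she shares $M_t(\perp)$ with threshold $d$ among the participants whose color is not $t$.
\end{enumerate}
Each participant receives $\tau L_0+T(5k+1)L_0$ bits. This equals $(20d^2+5)L$ in part 1 and $(5N+2)L$ in part 2. The bounds on $L$ follow from the values of $K$ and $\tau$.

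Suppose that a $d$-element set $\cA$ has distinct colors under $h_j$. Let $x^{\cA,j}$ be the input whose $t$-th entry is the member of $\cA$ with color $t$, or $\perp$ if there is none. For a color $t$ that occurs in $\cA$, the set holds $M_t(x^{\cA,j}_t)$ and only $d-1$ shares of $M_t(\perp)$. For every other color $t$, it holds $d$ shares of $M_t(\perp)$. So what $\cA$ receives in steps 2 and 3 determines the CDS messages on $x^{\cA,j}$. Conversely, it can be generated from those messages and independent randomness.

\underline{Decoding:} A set with more than $d$ elements recovers $W$ from the first sharing. A set $\cA\in\cL$ has distinct colors for at least $\tau$ indices $j$. For each of them it recovers $a_j$, and also $b_j$ because $P(x^{\cA,j})=1$. It thus obtains $\tau$ symbols $c_j$, and hence $W$.

\underline{Proof of privacy:} Let $\cA$ be unauthorized, so that $|\cA|\leq d$, and fix $W$. The first sharing and the $T$ later components use independent randomness. It is therefore enough to show that the view of $\cA$ in each of them has a distribution that does not depend on $W$. For the first sharing this holds because $|\cA|\leq d$. For component $j$ there are two cases.

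\noindent\underline{Case 1: $\cA$ has fewer than $d$ colors under $h_j$.}
Its shares of $a_j$ are independent of $a_j$. So $b_j$ is uniform and independent of those shares, whatever the value of $c_j$. The rest of the view is generated from $b_j$ and independent randomness.

\noindent\underline{Case 2: $\cA$ has $d$ colors under $h_j$.}
Then $|\cA|=d$ and $\cA\notin\cL$, so $P(x^{\cA,j})=0$. Condition on $a_j$ and its shares, whose distribution does not depend on $W$. This fixes $b_j$. By the privacy of the CDS protocol, the messages on $x^{\cA,j}$ have the same distribution for every value of $b_j$. The rest of the view is generated from these messages and independent randomness.

This proves Theorem~\ref{thm:ss}.

\end{document}
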